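\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqq}{\mathbb{F}_{q^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}}

\title[Weierstrass semigroups of maximal Fermat function fields]
{Weierstrass Semigroups at All Places of Maximal Fermat Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Weierstrass semigroup at every place of every
$\fqq$-maximal Fermat function field. This was known in the degrees $q+1$,
$(q+1)/2$ and $(q+1)/3$. More generally, we treat every Kummer extension of
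the rational function field that has exponent dividing $q+1$ and ramifies at
no more than three places. The gaps are read off from the ranks of explicit
matrices whose size depends only on the index of the field in the Hermitian
function field and on its ramification there.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal X$ be a curve of genus $g$ over a finite field and let $P$ be a
point of $\mathcal X$. The pole orders of the functions that are regular
outside $P$ form the Weierstrass semigroup $H(P)$. When $P$ is rational, this
semigroup controls the one-point algebraic geometric codes supported at $P$.
Both the order bound~\cite{HLP} and the bound of Garcia, Kim and
Lax~\cite{GKL} on their minimum distance are computed from it. Long codes
come from $\fqq$-maximal curves, which are those having $q^2+1+2gq$ rational
points, and so one would like to know all the semigroups that occur on such a
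curve.

This has been achieved in few cases; see the survey~\cite{BCGMV}. Garcia and
Viana~\cite{GV} treated the Hermitian curve. The Giulietti--Korchm\'aros,
Suzuki and Skabelund curves were settled in~\cite{BM}, \cite{BMZ}
and~\cite{BLM}, respectively. Beelen, Montanucci and Vicino~\cite{BMV} dealt
with a quotient of the Hermitian curve by a group of order three, and found
many different semigroups on it. The Fermat curve $U^m+V^m=1$ is
$\fqq$-maximal precisely when $m$ divides $q+1$ (see~\cite{BMB}). Recently,
Beelen, Montanucci and vom Braucke~\cite{BMB} took up the problem of finding
its semigroups at all places, and solved it for $m=(q+1)/2$ and $m=(q+1)/3$.
For an arbitrary divisor $m$ they give the semigroup at the $3m$ places on
the coordinate triangle, and the problem remained open at the other places.

Here we solve it for every $m$. Put $k=(q+1)/m$ and
$\delta=(k-1)(k-2)/2$. We show that the gaps at a place $(a,b)$ with
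$ab\ne0$ come in blocks. Each block is an interval from which at most
$\delta$ of the last $2\delta$ elements are removed. The removed elements are
the pivots of a matrix with entries
$$(\theta-a^m)^v-(\theta^q-a^m)^v,$$
where $\theta$ runs over the elements of $\fqq\setminus\fq$ such that
$\theta^k$ and $(1-\theta)^k$ lie in $\fq$. The two cases in~\cite{BMB} are
$\delta=0$ and $\delta=1$. For larger $\delta$ the answer is this rank
criterion rather than a list of cases. The same description holds for every
abelian cover of the line with three branch points and exponent dividing
$q+1$. This class contains the curves $U^{m}+V^{m'}=1$ and
$z^m=u^i(1-u)^j$ with $m$ and $m'$ dividing $q+1$, and the curve
in~\cite{BMV}.

Two of our tools come from earlier work. Expanding functions modulo the
$q$-th power of a local parameter, and multiplying by powers of a function
with zero divisor $qP+\Phi(P)$, are the basic steps in~\cite{BMV,BMB}.
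Splitting spaces of functions and differentials into eigenspaces is the usual
method for Kummer extensions; see~\cite{ABQ,M}. The new ingredient is
Proposition~\ref{image}. It identifies the space of all truncated expansions
with a complete linear system on a nodal rational curve, and so it replaces
the recursive construction of functions in~\cite{BMV,BMB}.

Section 2 collects facts about the Hermitian curve and about unions of lines.
Section 3 gives the block structure of the gaps at the unramified places of an
arbitrary Galois subfield of the Hermitian function field. In Section 4 we
determine the blocks completely for Kummer subfields, and we obtain the
generic gap sequence in closed form when $q$ is prime. Section 5 contains
examples.

\section{Preliminary results}

Throughout, $q$ is a power of a prime $p$ and $K$ is an algebraic closure of
$\fqq$. For a place $P$ of a function field over $K$, we write $v_P$ for its
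valuation and $G(P)=\N_0\setminus H(P)$ for its set of gaps. By the
Riemann--Roch Theorem,
\begin{equation}\label{gapdiff}
G(P)=\{v_P(\eta)+1\mid \eta\ne0 \text{ is a holomorphic differential}\}.
\end{equation}
All but finitely many places have the same gap set, which we call generic.
The exceptions are the Weierstrass places.

Let $\cH$ be the Hermitian curve $X^{q+1}+Y^{q+1}=Z^{q+1}$ and let $F=K(x,y)$
be its function field, with $x=X/Z$ and $y=Y/Z$. We denote by $\Phi$ the
Frobenius map over $\fqq$. For a form $A$ in $X,Y,Z$ and a point $Q$ of
$\cH$, we let $v_Q(A)$ be the intersection multiplicity of $A=0$ and $\cH$ at
$Q$. The following facts are classical.

\begin{proposition}[{see \cite{HKT}}]\label{herm}
\begin{enumerate}
\item The tangent line $T_Q$ of $\cH$ at $Q=(a:b:c)$ is defined by
$\ell_Q=a^qX+b^qY-c^qZ$, and it cuts out the divisor $qQ+\Phi(Q)$. In
particular, distinct points have distinct tangent lines.
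\item The map $A\mapsto\omega_A=A(x,y,1)\,dx/y^q$ is an isomorphism from the
space of forms of degree $q-2$ onto the space of holomorphic differentials of
$F$, and $v_Q(\omega_A)=v_Q(A)$ for every $Q$.
\end{enumerate}
\end{proposition}

Let $\Gamma$ be a subgroup of $\mathrm{PGU}(3,q)$ and let $E=F^\Gamma$ be its
fixed field. Since $\Gamma$ commutes with $\Phi$, the map $\Phi$ acts on the
places of $E$. We call a place rational if $\Phi$ fixes it. We identify the
differentials of $E$ with the $\Gamma$-invariant differentials of $F$. If
$\eta$ is a holomorphic differential of $F$, then its trace
$\sum_{\sigma\in\Gamma}\sigma^*\eta$ is a holomorphic differential of $E$. If
$Q$ lies over $P$ and $p$ does not divide the ramification index $e(Q|P)$,
then every differential $\eta\neq0$ of $E$ satisfies
\begin{equation}\label{tame}
v_Q(\eta)+1=e(Q|P)\,(v_P(\eta)+1);
\end{equation}
see~\cite[Theorems 3.4.6 and 3.5.1]{Sti}. So, when $p\nmid|\Gamma|$, the
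holomorphic differentials of $E$ are the invariant holomorphic differentials
of $F$.

We need two elementary lemmas. The first allows us to replace $\cH$ by a
tangent line.

\begin{lemma}\label{contact}
Let $Q\in\cH$ and let $B$ be a form of degree less than $q$ that is not
divisible by $\ell_Q$. Then $v_Q(B)=\ord_Q(B|_{T_Q})$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(s,\ell)$ centered at $Q$ in which $T_Q$ is the
line $\ell=0$. Then $v_Q(s)=1$ and $v_Q(\ell)\ge q$. Write
$B=B_0(s)+\ell B_1(s,\ell)$. The polynomial $B_0$ is non-zero and has degree
less than $q$. Hence $v_Q(B_0)<q\le v_Q(\ell B_1)$, and $v_Q(B)$ is the order
of $B_0$ at $s=0$.
\end{proof}

\begin{lemma}\label{glue}
Let $T_1,\ldots,T_r$ be distinct lines in $\bP^2$ and let $B_i$ be a form of
degree $N$ on $T_i$. Suppose that, at each point where exactly $s\ge2$ of the
lines meet, one of the following holds:
\begin{enumerate}
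\item the $s$ corresponding forms vanish to order at least $s-1$;
\item $s=2$ and the two forms take the same value.
\end{enumerate}
Then some form of degree $N$ in $X,Y,Z$ restricts to $B_i$ on $T_i$ for all
$i$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the union of the lines. We work in an affine chart around
a point of $T_1,\ldots,T_s$, where these lines have equations
$\ell_1,\ldots,\ell_s$. In case (1) we have
$B_i=f_i\prod_{h\ne i}\ell_h$ on $T_i$ for some polynomial $f_i$, and
$\sum_i f_i\prod_{h\ne i}\ell_h$ restricts to each of $B_1,\ldots,B_s$. Case
(2) reduces to case (1) when we subtract the common value. Thus the $B_i$
define a section of $\mathcal O_{\mathcal C}(N)$. This section comes from a
form of degree $N$ because $H^1(\bP^2,\mathcal O(N-r))=0$;
see~\cite[Theorem III.5.1]{Har}.
\end{proof}

\section{The Gap Set $G(P)$ in Galois Subfields}

In this section $\Gamma$ is any subgroup of $\mathrm{PGU}(3,q)$, its order is
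$n$, and $P$ is a place of $E=F^\Gamma$ that is unramified in $F$. We fix a
point $Q$ over $P$ and set
$$
L=\prod_{Q'|P}\ell_{Q'}\qquad\text{and}\qquad
\kappa=\kappa(P)=
\begin{cases}
q+1,&\text{if $P$ is rational}\\
q,&\text{otherwise.}
\end{cases}
$$
The form $L$ has degree $n$. By Proposition~\ref{herm}, it cuts out the
divisor $\sum_{Q'|P}(qQ'+\Phi(Q'))$. The points $\Phi(Q')$ are the $n$
distinct points over $\Phi(P)$, and therefore $v_Q(L)=\kappa$.

\begin{proposition}\label{factor}
Let $\omega_A\ne0$ be a holomorphic differential of $E$. Then $A=L^jB$ for
some $j\ge0$ and some form $B$ that is not divisible by $\ell_Q$, and
$$v_P(\omega_A)=j\kappa+\ord_Q(B|_{T_Q}).$$
\end{proposition}

\begin{proof}
For $\sigma\in\Gamma$, the differentials $\sigma^*\omega_A$ and
$\omega_{A\circ\sigma}$ have the same divisor, so they are proportional. As
$\omega_A$ is invariant, $A\circ\sigma$ is a non-zero multiple of $A$. The
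group $\Gamma$ permutes the $n$ distinct lines $T_{Q'}$ transitively. Hence
all the forms $\ell_{Q'}$ divide $A$ with the same multiplicity $j$. This
gives the factorization, and the formula follows from~(\ref{tame}) and
Lemma~\ref{contact}.
\end{proof}

The gaps therefore fall into blocks indexed by $j$. The next result leaves at
most $n$ positions undecided in each block.

\begin{theorem}\label{blocks}
Every gap at $P$ has the form $j\kappa+v+1$ with $j\ge0$ and
$0\le v\le q-2-jn$. Conversely, $j\kappa+v+1$ is a gap at $P$ whenever
$j\ge0$ and $1\le v\le q-1-(j+1)n$.
\end{theorem}

\begin{proof}
The first claim follows from~(\ref{gapdiff}) and Proposition~\ref{factor},
since $B$ has degree $q-2-jn$.

For the second claim, put $L'=L/\ell_Q$. The hypothesis gives
$\deg L'=n-1<q$. Since $v_Q(L')=\kappa-v_Q(\ell_Q)\le1$, Lemma~\ref{contact}
shows that $L'|_{T_Q}$ has order $0$ or $1$ at $Q$. So there is a form $C$ of
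degree $q-1-(j+1)n$ such that $(L'C)|_{T_Q}$ has order $v$ at $Q$. The form
$A_0=L^jL'C$ has degree $q-2$. For $\sigma\ne1$, the form $A_0\circ\sigma$ is
divisible by $L^j\ell_Q$. Hence the trace of $\omega_{A_0}$ is
$\omega_{L^jB}$ with $B\equiv L'C\pmod{\ell_Q}$. By
Proposition~\ref{factor}, its valuation at $P$ is $j\kappa+v$.
\end{proof}

\section{The Weierstrass Semigroup $H(P)$ in Kummer Subfields}

Let $u=x^{q+1}$, so that $y^{q+1}=1-u$, and let $\mu_k$ be the group of
$k$-th roots of unity in $K$. The Kummer extension $F/K(u)$ has Galois group
$\mu_{q+1}\times\mu_{q+1}$, where $(\zeta,\xi)$ acts by
$(X,Y,Z)\mapsto(\zeta X,\xi Y,Z)$. Its intermediate fields are the abelian
extensions of $K(u)$ of exponent dividing $q+1$ that are unramified outside
$u=0,1,\infty$.

From now on, $\Gamma$ is a subgroup of $\mu_{q+1}\times\mu_{q+1}$ of order
$n$, and $E=F^\Gamma$. The field $E$ is generated by the monomials $x^iy^h$
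with $(i,h)$ in the lattice
$$\Lambda=\{(i,h)\in\Z^2\mid \zeta^i\xi^h=1
\text{ for all }(\zeta,\xi)\in\Gamma\}.$$
Let $n_0$, $n_1$ and $n_\infty$ be the orders of the subgroups of $\Gamma$
defined by $\xi=1$, $\zeta=1$ and $\zeta=\xi$, respectively. These subgroups
are cyclic, and their orders divide both $n$ and $q+1$. We put
$w(t)=t^{n_0}(1-t)^{n_1}$ and
$$\Theta=\{\theta\in\fqq\setminus\fq\mid
(\theta^{q-1},(1-\theta)^{q-1})\in\Gamma\}.$$
The set $\Theta$ is a union of conjugate pairs. We write it as
$\{\theta_1,\theta_1^q,\ldots,\theta_\delta,\theta_\delta^q\}$.

Let $T$ be the line $X+Y=Z$, parametrized by $(t:1-t:1)$.

\begin{lemma}\label{nodes}
The $n$ lines $\sigma T$ with $\sigma\in\Gamma$ are distinct. Exactly
$n_\lambda$ of them pass through the point $t=\lambda$ of $T$ for
$\lambda=0,1,\infty$. Exactly two pass through each point $t=\theta\in\Theta$,
namely $T$ and $\sigma^{-1}T$ with $\sigma=(\theta^{q-1},(1-\theta)^{q-1})$.
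Every other point of $T$ lies on $T$ only. In particular,
$$2\delta=n+2-n_0-n_1-n_\infty.$$
\end{lemma}

\begin{proof}
Let $\sigma=(\zeta,\xi)\ne1$. The line $\sigma^{-1}T$ has equation
$\zeta X+\xi Y=Z$, so it differs from $T$. It meets $T$ at $t=0$ if $\xi=1$,
at $t=1$ if $\zeta=1$, and at $t=\infty$ if $\zeta=\xi$. In all other cases
it meets $T$ at $\theta=(1-\xi)/(\zeta-\xi)$, which lies in
$\fqq\setminus\{0,1\}$. From $\zeta^q=\zeta^{-1}$ and $\xi^q=\xi^{-1}$ we get
$$\theta^q=\zeta\theta\qquad\text{and}\qquad
(1-\theta)^q=1-\zeta\theta=\xi(1-\theta).$$
Thus $\theta\in\Theta$, and $\theta$ determines $\sigma$. Conversely, for
$\theta\in\Theta$, the element
$(\zeta,\xi)=(\theta^{q-1},(1-\theta)^{q-1})$ is not the identity and
satisfies $\zeta\theta+\xi(1-\theta)=1$. Counting the elements $\sigma\neq1$
gives $n-1=(n_0-1)+(n_1-1)+(n_\infty-1)+2\delta$.
\end{proof}

For integers $N$ and $d$, we consider the $K$-vector spaces
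\begin{align*}
R_N&=\langle x^iy^h\mid (i,h)\in\Lambda,\ i\ge1,\ h\ge1,\ i+h<N\rangle,\\
W_d&=\{B\in K[t]\mid \deg B\le d\text{ and }
(wB)(\theta)=(wB)(\theta^q)\text{ for all }\theta\in\Theta\},
\end{align*}
where $W_d=\{0\}$ for $d<0$. We regard $R_N$ as a space of polynomials in two
variables. It consists of the $\Gamma$-invariant multiples of $xy$ of degree
less than $N$. The differential $\omega=dx/(xy^{q+1})$ is invariant and
$p\nmid n$. So, by Proposition~\ref{herm}, the space of holomorphic
differentials of $E$ is $R_{q+1}\,\omega$.

\begin{proposition}\label{image}
Let $N$ be a multiple of $n_\infty$ and let $d=N-n_0-n_1-n_\infty$. Then
$$\{C(t,1-t)\mid C\in R_N\}=w\,W_d.$$
\end{proposition}

\begin{proof}
Let $x^iy^h\in R_N$. Then $n_0\mid i$, $n_1\mid h$ and $n_\infty\mid i+h$.
Hence $t^i(1-t)^h$ is divisible by $w$ and has degree at most $N-n_\infty$.
It takes the same value at $\theta$ and $\theta^q$ for $\theta\in\Theta$,
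because $(\theta^{q-1},(1-\theta)^{q-1})\in\Gamma$ and $(i,h)\in\Lambda$.
This proves one inclusion.

Now let $f$ be a non-zero element of $wW_d$, and let $\tilde f$ be the form
of degree $N$ on $T$ with $\tilde f(t,1-t,1)=f(t)$. It vanishes to order at
least $n_\lambda$ at $t=\lambda$ for $\lambda=0,1,\infty$. Consider the $n$
lines $\sigma^{-1}T$ together with the three coordinate lines. We put the
form $\tilde f\circ\sigma$ on $\sigma^{-1}T$ and the zero form on each
coordinate line. These data are $\Gamma$-invariant. So it suffices to check
the hypothesis of Lemma~\ref{glue} at the vertices of the coordinate triangle
and at the points of $T$ listed in Lemma~\ref{nodes}.

Only coordinate lines pass through a vertex, and so condition (1) holds
there. Exactly $n_\lambda+1$ lines pass through $t=\lambda$, one of them a
coordinate line. All the forms vanish there to order at least $n_\lambda$,
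which is again condition (1). At $t=\theta\in\Theta$ the two forms take the
values $f(\theta)$ and $\tilde f(\theta^q,(1-\theta)^q,1)=f(\theta^q)$, and
condition (2) holds.

We obtain a form $\tilde C$ of degree $N$ with the prescribed restrictions.
The average $\frac1n\sum_{\sigma\in\Gamma}\tilde C\circ\sigma$ has the same
restrictions, so we may assume that $\tilde C$ is invariant. It is divisible
by $XYZ$. Therefore $C=\tilde C(x,y,1)$ lies in $R_N$, and $C(t,1-t)=f(t)$.
\end{proof}

We can now state the main result. For $j\ge0$, $v\ge0$ and $\tau\in K$, let
\begin{align*}
d_j&=q+1-jn-n_0-n_1-n_\infty,\\
c_v(\tau)&=\Big(w(\theta_i)(\theta_i-\tau)^v
-w(\theta_i^q)(\theta_i^q-\tau)^v\Big)_{1\le i\le\delta}\in K^\delta.
\end{align*}
As usual, $0^0=1$ and the empty set spans the zero space.

\begin{theorem}\label{main}
Let $P$ be a place of $E$ with $\tau=u(P)\notin\{0,1,\infty\}$. Then $P$ is
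rational if and only if $\tau\in\fq\cup\Theta$. The gaps at $P$ are the
numbers $j\kappa(P)+v+1$ such that $j\ge0$, $0\le v\le d_j$ and
\begin{equation}\label{span}
c_v(\tau)\in\langle c_{v+1}(\tau),\ldots,c_{d_j}(\tau)\rangle.
\end{equation}
Condition~\eqref{span} holds for all $v\le d_j-2\delta$. If
$d_j\ge2\delta-1$, then it fails for exactly $\delta$ values of $v$.
\end{theorem}

\begin{proof}
The place $P$ is unramified in $F$. Let $Q=(a:b:1)$ lie over it, so that
$a^{q+1}=\tau$ and $b^{q+1}=1-\tau$. Then
$\Phi(Q)=(\tau^{q-1}a:(1-\tau)^{q-1}b:1)$. Hence $P$ is rational if and only
if $(\tau^{q-1},(1-\tau)^{q-1})\in\Gamma$. This condition forces
$\tau\in\fqq$, and so it is equivalent to $\tau\in\fq\cup\Theta$.

In affine coordinates, the form $L$ of Section 3 is
$$L=\prod_{(\zeta,\xi)\in\Gamma}(\zeta a^qx+\xi b^qy-1).$$
This polynomial is invariant, has degree $n$, and is prime to $xy$. So a
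polynomial $C$ satisfies $L^jC\in R_{q+1}$ if and only if $C\in R_{q+1-jn}$.
Since $xy$ does not vanish at $Q$, Proposition~\ref{factor}
and~(\ref{gapdiff}) show that the gaps at $P$ are the numbers
$$j\kappa+\ord_Q(C|_{T_Q})+1
\qquad\text{with } j\ge0,\ C\in R_{q+1-jn}\text{ and } C|_{T_Q}\ne0.$$
The line $T_Q$ is parametrized by $(x,y)=(t/a^q,(1-t)/b^q)$, and $Q$
corresponds to $t=\tau$. The space $R_{q+1-jn}$ is spanned by monomials, so
rescaling $x$ and $y$ preserves it. By Proposition~\ref{image}, its
restriction to $T_Q$ is $wW_{d_j}$. As $w(\tau)\ne0$, the gaps are the
numbers $j\kappa+v+1$ where $v$ is the order at $\tau$ of a non-zero element
of $W_{d_j}$.

A polynomial $\sum_{v=0}^{d_j}\beta_v(t-\tau)^v$ lies in $W_{d_j}$ if and
only if $\sum_v\beta_vc_v(\tau)=0$. Thus $W_{d_j}$ has an element of order
$v$ at $\tau$ if and only if~(\ref{span}) holds.

Let $\Delta=\prod_{\theta\in\Theta}(t-\theta)$ and $0\le v\le d_j-2\delta$.
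If $\tau\notin\Theta$, then $(t-\tau)^v\Delta$ is an element of $W_{d_j}$ of
order $v$. If $\tau\in\Theta$ and $v\ge1$, we take $(t-\tau)^{v-1}\Delta$. If
$\tau\in\Theta$ and $v=0$, we take the polynomial of degree less than
$2\delta$ that agrees with $1/w$ on $\Theta$. Finally, if
$d_j\ge2\delta-1$, then polynomials of degree at most $d_j$ take arbitrary
values on $\Theta$. In this case $\dim W_{d_j}=d_j+1-\delta$, and this is the
number of orders at $\tau$.
\end{proof}

The remaining places of $E$ are rational, since the points of $\cH$ on the
coordinate lines are. Their gaps come from the standard eigenspace
computation, which we include for completeness. For
$\lambda\in\{0,1,\infty\}$, let $\nu_\lambda(i)$ be the number of triples of
positive integers $(i_0,i_1,i_\infty)$ with sum $q+1$ such that
$(i_0,i_1)\in\Lambda$ and $i_\lambda=i$.

\begin{proposition}\label{ramified}
If $u(P)=\lambda\in\{0,1,\infty\}$, then
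$$G(P)=\left\{\frac{i+s(q+1)}{n_\lambda}\ \Big|\
1\le i\le q-1,\ 0\le s<\nu_\lambda(i)\right\}.$$
\end{proposition}

\begin{proof}
Suppose that $\lambda=0$ and let $Q=(0:b:1)$ lie over $P$. Then $e(Q|P)=n_0$,
$v_Q(x)=1$, $v_Q(y-b)=q+1$ and $v_Q(\omega)=-1$. Let $c$ be the least
positive integer with $(0,c)\in\Lambda$. It divides $q+1$. For a fixed $i$,
the exponents $h$ of the monomials $x^iy^h\in R_{q+1}$ are $\nu_0(i)$
consecutive terms $h_0,h_0+c,\ldots$ of an arithmetic progression. These
monomials span the same space as the functions
$$x^iy^{h_0}(y^c-b^c)^s,\qquad 0\le s<\nu_0(i),$$
whose valuations at $Q$ are $i+s(q+1)$. As $i$ varies, we get a basis of
$R_{q+1}$ with pairwise distinct valuations. The claim follows
from~(\ref{gapdiff}) and~(\ref{tame}).

For $\lambda=1$ we exchange $x$ and $y$, using $\omega=-dy/(yx^{q+1})$. For
$\lambda=\infty$ we write
$x^{i_0}y^{i_1}\omega=(1/x)^{i_\infty}(y/x)^{i_1}x^{q+1}\omega$ and repeat
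the argument with $1/x$, $y/x$ and $x^{q+1}\omega$ in place of $x$, $y$ and
$\omega$.
\end{proof}

We now specialize to the Fermat function fields.

\begin{theorem}\label{fermat}
Let $q+1=km$ with $m\ge3$, and let $P$ be a place of the function field of
$U^m+V^m=1$. If $P$ is a zero or a pole of $UV$, then
$H(P)=\langle m-1,m\rangle$. Otherwise, let $P=(a,b)$. Put $\kappa=q+1$ if
$a,b\in\fqq$, and $\kappa=q$ if not. Let $\Theta$ be the set of the
$(k-1)(k-2)$ elements $\theta\in\fqq\setminus\fq$ with
$\theta^k,(1-\theta)^k\in\fq$, and let
$$c_v=\big((\theta-a^m)^v-(\theta^q-a^m)^v\big)_{\theta\in\Theta}
\qquad\text{and}\qquad d_j=k(m-3-jk).$$
Then
$$H(P)=\N_0\setminus\{j\kappa+v+1\mid j\ge0,\ 0\le v\le d_j,\
c_v\in\langle c_{v+1},\ldots,c_{d_j}\rangle\}.$$
\end{theorem}

\begin{proof}
Take $\Gamma=\mu_k\times\mu_k$, $U=x^k$ and $V=y^k$. Then $u=U^m$,
$\Lambda=k\Z^2$, $n=k^2$ and $n_0=n_1=n_\infty=k$. At a zero or a pole of
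$UV$, Proposition~\ref{ramified} gives the gaps $i+sm$ with $i\ge1$ and
$0\le s<m-1-i$. These are the gaps of the semigroup generated by $m-1$ and
$m$. At the other places we apply Theorem~\ref{main}. The factors
$w(\theta)=w(\theta^q)\ne0$ do not affect~(\ref{span}), and neither does
repeating each coordinate with the opposite sign.
\end{proof}

We return to an arbitrary $\Gamma\subseteq\mu_{q+1}\times\mu_{q+1}$ and put
$s_j=\dim W_{d_j}$. An invariant polynomial that vanishes on $T_Q$ is
divisible by $L$. Hence
$$s_j=\dim R_{q+1-jn}-\dim R_{q+1-(j+1)n},$$
which is a count of lattice points. It equals $d_j+1-\delta$ when
$d_j\ge2\delta-1$.

\begin{theorem}\label{prime}
Suppose that $q=p$ is prime.
\begin{enumerate}
\item The generic gap set of $E$ is $\{jp+v\mid j\ge0,\ 1\le v\le s_j\}$.
\item If $p>n^4$, then all Weierstrass places of $E$ are rational if and only
if $\delta=0$.
\end{enumerate}
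\end{theorem}

\begin{proof}
Consider an $s$-dimensional space of polynomials of degree less than $p$.
Suppose that its non-zero elements have degrees $r_0<\cdots<r_{s-1}$, and
orders $v_0<\cdots<v_{s-1}$ at $\tau$. Vandermonde determinants in distinct
integers from $[0,p-1]$ do not vanish modulo $p$. So the Wronskian of the
space is a non-zero polynomial of degree $\sum_i(r_i-i)$, and its order at
$\tau$ is $\sum_i(v_i-i)$. In particular, the orders at $\tau$ are
$0,\ldots,s-1$ unless $\tau$ is a root of the Wronskian. Since $d_j<p$, this
applies to each $W_{d_j}$, and (1) follows from Theorem~\ref{main}.

If $\delta=0$, then~(\ref{span}) always holds and all non-rational places
have the same gaps. Assume now that $\delta\ge1$ and $p>n^4$. Put $d=d_0$,
$s=s_0$ and $M=n_0+n_1+n_\infty=p+1-d$. Lemma~\ref{nodes} gives $3\le M\le n$
and $2\delta<n$. We also have $s-\delta=d+1-2\delta=p-n$.

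The multiples of $\Delta$ in $W_d$ have degrees $2\delta,\ldots,d$. So the
Wronskian of $W_d$ has degree at least $(p-n)\delta$. At any $\tau\in K$, the
last paragraph of the proof of Theorem~\ref{main} gives $v_i=i$ for
$i<s-\delta$. Moreover, $v_i-i\le\delta$ for all $i$. Hence each root has
multiplicity at most $\delta^2$, and there are at least $(p-n)/\delta$
distinct roots. They are the values of $\tau$ for which
$c_d(\tau),\ldots,c_{d-\delta+1}(\tau)$ are linearly dependent.

We bound the number of roots in $\mathbb F_p$. For $\tau\in\mathbb F_p$ we
have $(\theta_i-\tau)^{p+1}=(\theta_i^p-\tau)^{p+1}\ne0$, and we divide the
$i$-th coordinate of each $c_v(\tau)$ by this number. For $0\le h<\delta$,
the vector $c_{d-h}(\tau)$ then becomes a non-zero constant times the $h$-th
derivative at $\tau$ of $(f_1,\ldots,f_\delta)$, where
$$f_i(t)=w(\theta_i)(\theta_i-t)^{-M}-w(\theta_i^p)(\theta_i^p-t)^{-M}.$$
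The $f_i$ are linearly independent because they have different poles. The
polynomials $\Delta^Mf_i$ have degree at most $2\delta M<p$. So their
Wronskian is non-zero of degree at most $2\delta^2M$, and it is
$\Delta^{\delta M}$ times the Wronskian of the $f_i$. Therefore the Wronskian
of $W_d$ has at most $2\delta^2M+2\delta$ roots in $\mathbb F_p\cup\Theta$.
Since
$$n+2\delta^3M+2\delta^2<n+\frac{n^4}{4}+\frac{n^2}{2}<p,$$
it has a root outside this set. The places over that root are not rational,
and their gaps below $p$ are not the generic ones.
\end{proof}

\section{Examples of Semigroups in Kummer Subfields}

We finish by working out the criterion~(\ref{span}) for some small values of
$\delta$.

\begin{example}
If $\delta=0$, then
$$G(P)=\{j\kappa+v+1\mid j\ge0,\ 0\le v\le d_j\}$$
at every place with $u(P)\notin\{0,1,\infty\}$. The trivial group gives the
gaps of the Hermitian curve found in~\cite{GV}. The group $\mu_2\times\mu_2$
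gives the case $m=(q+1)/2$ of~\cite{BMB}.
\end{example}

\begin{example}
Let $\delta=1$ and $\Theta=\{\theta,\theta^q\}$. Each $c_v(\tau)$ is a
scalar, and two consecutive ones cannot both vanish because
$\theta\ne\theta^q$. For $d_j\ge0$, the $j$-th block of gaps is therefore
$$
\begin{cases}
j\kappa+\{1,\ldots,d_j-1,\,d_j+1\},
&\text{if } w(\theta)(\theta-\tau)^{d_j}=w(\theta^q)(\theta^q-\tau)^{d_j}\\
j\kappa+\{1,\ldots,d_j\},&\text{otherwise.}
\end{cases}
$$
For $d_j=0$ these sets are read as $\{j\kappa+1\}$ and the empty set.

Suppose that $3\mid q+1$ and let $\zeta$ be a primitive cube root of unity.
For both $\Gamma=\mu_3\times\mu_3$ and
$\Gamma=\langle(\zeta,\zeta^2)\rangle$ we have $\Theta=\{-\zeta,-\zeta^2\}$,
and the condition reads $(\tau+\zeta)^{d_j}=(\tau+\zeta^2)^{d_j}$. These are
the Fermat function field of degree $(q+1)/3$ in~\cite{BMB} and the function
field of genus $(q^2-q+4)/6$ in~\cite{BMV}. We also have $\delta=1$ for
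$\Gamma=\mu_2\times\mu_3$ and $\Gamma=\mu_2\times\mu_4$, that is, for the
curves $U^{(q+1)/2}+V^{(q+1)/3}=1$ and $U^{(q+1)/2}+V^{(q+1)/4}=1$.
\end{example}

\begin{example}\label{quartic}
Consider the Fermat function field of degree $m=(q+1)/4$. Here $\delta=3$ and
$d_j=q-11-16j$. With $i^2=-1$, we have
$$\Theta=\{\pm i,\ 1\pm i,\ (1\pm i)/2\}.$$
We compute the gaps at the rational places with $\tau=1/2$. Put
$\alpha=1+2i$, $\beta=1-2i$, $\rho=\alpha/\beta$ and
$z_v=\alpha^v-\beta^v$. Note that $\alpha\beta=5\ne0$ because
$p\equiv3\pmod4$, and that $\rho^2\ne1$ because $z_2=8i$. Taking
$\theta_1=(1+i)/2$, $\theta_2=1+i$ and $\theta_3=i$ and omitting the factors
$w(\theta)$, we find
$$
2^vc_v=
\begin{cases}
(0,\,z_v,\,-z_v),&\text{if $v$ is even}\\
(2i^v,\,z_v,\,z_v),&\text{if $v$ is odd.}
\end{cases}
$$
The two kinds of vectors lie in complementary subspaces, and
$z_{v+2}+z_v=-10z_{v-1}$. So, writing $d=d_j$, condition~(\ref{span}) fails
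exactly at those of the following three values that are non-negative:
$$
d-1,\qquad
\begin{cases}
d,&\text{if }\rho^{d}\ne1\\
d-2,&\text{if }\rho^{d}=1,
\end{cases}
\qquad
\begin{cases}
d-3,&\text{if }\rho^{d-4}\ne1\\
d-5,&\text{if }\rho^{d-4}=1.
\end{cases}
$$
For $q=27$ we have $m=7$, $g=15$, $\rho^4=1$, $d_0=16$ and $d_1=0$. Hence
$$G(P)=\{1,\ldots,11,13,14,17,29\},$$
and $H(P)$ is a symmetric semigroup of multiplicity $12$.
\end{example}

\begin{example}
The first part of Theorem~\ref{prime} can fail when $q$ is not prime. In
Example~\ref{quartic}, take $q=243$. Then
$\Theta=\mathbb F_9\setminus\mathbb F_3$, $d_{14}=8$ and $s_{14}=6$. The
polynomial
$$(t-\tau)^3(t-\tau^3)=t^4-\tau^3(t^3+t)+\tau^6$$
takes the same value at $\theta$ and $\theta^q=\theta^3$ for every
$\theta\in\Theta$. Its square lies in $W_8$ and has order $6$ at $\tau$
whenever $\tau\notin\mathbb F_3$. Thus $14q+7$ is a gap at every non-rational
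place.
\end{example}

\end{document}
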